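# Exponentially convergent FQHE quasi-electron trial wave functions on the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain's quasi-electron is embedded in a sequence of trial spaces, the $k$-th of which contains at most $k$ excited composite fermions. For the short-range interaction at filling factor $\frac13$, we prove that the Hamiltonian lies between two constant multiples of the number of excited composite fermions. It follows that the $k$-th variational energy exceeds the exact quasi-electron energy by at most $Ce^{-ak}$. The constants depend neither on the number of electrons nor on the angular momentum. An explicit function of the second space lies strictly below Jain's for all $N\ge8$ and all angular momentum components.

PACS numbers: 73.43.Cd, 73.43.Lp

Much of what is understood about the fractional quantum Hall effect (FQHE) comes from trial wave functions. At filling factor $\frac13$, Laughlin's function [1] and its quasi-holes are exact zero-energy states of a short-range repulsion [2]. No exact expression is known for the quasi-electron, and several candidates compete. Kasner and Apel [3] compared four of them on the disk for up to ten electrons. Jain's composite-fermion function [4] came out lowest, but for eight electrons its mean energy still exceeded the exact one by 57%. Later comparisons also favoured Jain's function over Laughlin's [5], and its clustering properties were worked out in [6].

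Jain's functions can be improved by admitting further excited composite fermions and diagonalizing in the enlarged space [7]. The evidence for this procedure is numerical. We know of no estimate showing that a number of excited composite fermions independent of the system size suffices for a prescribed accuracy. On the rigorous side, the short-range model was recently shown to have a uniform gap [8–10]. On the sphere, a particle-loss process that lowers the energy at a uniform rate has also been constructed [11]. These works bound energies from below but give no trial functions for excited states. Our aim is to supply the missing estimate for all $N$ and all components of the quasi-electron.

We use the orbitals $e_m=z^m/\sqrt{m!}$ with weight $e^{-|z|^2}$ and set $V_1=1$, so the energies of [3] are to be divided by $\sqrt\pi/4$. The Hamiltonian is the sum over all pairs of the projector onto relative angular momentum one:

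$$H=\sum_{p\ge0}b_p^\dagger b_p,\qquad b_p^\dagger=\frac1{\sqrt2}\sum_{m,n}\varphi^p_{mn}c_m^\dagger c_n^\dagger,\qquad \varphi^p_{mn}=\delta_{m+n,s}\,(m-n)\sqrt{\frac{1}{2^{s}s}\binom sm}, \tag{1}$$

where $s=p+1$. Its zero modes are the symmetric multiples of $\Delta^3$, with $\Delta=\prod_{i<j}(z_i-z_j)$. We take one substantial result from the literature, Corollary 1.3 of Gao [10], whose proof rests on an exactly verified rational certificate. It implies that, in the plane and for every particle number,

$$H^2\ge\tfrac15H. \tag{2}$$

A disk is obtained by keeping the orbitals $m\le Q$. Let $P$ delete all Slater determinants that contain another orbital, and let $\tilde H$ be $PHP$ on the range of $P$. The quasi-electron components have total angular momenta

$$M=M^*-N+\alpha,\qquad \alpha=0,\dots,N-1,\qquad M^*=\tfrac32N(N-1). \tag{3}$$

We allow any $Q\ge3N-4$. The value $3N-4$ is the disk of [3], while $Q\ge M$ imposes no constraint. The lowest eigenvalue of $\tilde H$ at given $N$ and $M$ is called $E(M)$.

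The first trial function is Jain's. Put $R(z)=\prod_j(z-z_j)$, expand his determinant along its excited row, and project by $\bar z\to\partial_z$. Since $\sum_iz_i^n/R'(z_i)=0$ for $0\le n\le N-2$, the result is

$$\chi_M=\Delta^3\sum_{i=1}^N\frac{z_i^\alpha R''(z_i)}{R'(z_i)^2}. \tag{4}$$

Its degree in each variable is at most $3N-4$, so $P\chi_M=\chi_M$. With $w=(z_1+z_2)/2$, its part linear in $z_1-z_2$ is $4\,\Xi$, where

$$\Xi=(z_1-z_2)\,w^\alpha\prod_{j\ge3}(z_j-w)^5\,\Delta^3(z_3,\dots,z_N). \tag{5}$$

Thus $\chi_M\ne0$, and $H\chi_M$ is proportional to the antisymmetrization $\mathcal A\Xi$.

The general trial functions are taken from the spaces

$$\mathcal C_k=\overline{\rm span}\,\{c_{m_1}^\dagger\cdots c_{m_j}^\dagger\phi:\ j\le k,\ H\phi=0\}. \tag{6}$$

For $N\ge k$ electrons, $\mathcal C_k$ is spanned by the functions

$$\mathcal A\big[z_1^{m_1}\cdots z_k^{m_k}\,S(z_{k+1},\dots,z_N)\,\Delta^3(z_{k+1},\dots,z_N)\big],\qquad S\text{ a symmetric polynomial}. \tag{7}$$

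This is exactly the span of the projected functions $\Delta^2\Phi$, where the Slater determinant $\Phi$ has at most $k$ orbitals outside the lowest Landau level. One inclusion follows by expanding $\Phi$ along these orbitals. For the other, note that the projection produces arbitrary polynomial differential operators in $z_1,\dots,z_k$ acting on $\Delta^2$. The part of $\Delta^2/\Delta^2(z_{k+1},\dots,z_N)$ of top degree in $z_1,\dots,z_k$ does not depend on the other variables. A suitable operator therefore turns this quotient into any prescribed monomial.

Let $\Pi_k$ project onto $\mathcal C_k\ominus\mathcal C_{k-1}$, with $\mathcal C_{-1}=0$. Then

$$K=\sum_kk\,\Pi_k$$

is the number of excited composite fermions. It commutes with the particle number, rotations and magnetic translations, and $K\le N$. Let $E_k(M)$ be the lowest energy expectation value in $P\mathcal C_k$ at given $N$ and $M$. Jain's function is admitted already at $k=1$.

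Our results are the following, with absolute constants $g,a,C>0$.

**i)** *For every particle number,*

$$gK\le H\le32K. \tag{8}$$

**ii)** *For all $N\ge3$, $Q\ge3N-4$, $k\ge1$ and all $M$ in (3),*

$$E(M)\le E_k(M)\le E(M)+Ce^{-ak}. \tag{9}$$

*Moreover, every normalized eigenvector $\psi$ of $\tilde H$, with energy $E$, satisfies*

$$\|1_{K\ge k}\,\psi\|^2\le4e^{-ak}\qquad\text{for }k\ge48E/g. \tag{10}$$

**iii)** *For $N\ge8$ and all $M$ in (3), some combination of $\chi_M$ and $P\mathcal A\Xi$ has strictly lower energy than $\chi_M$. It belongs to $P\mathcal C_2$.*

The proof has seven steps. Steps 3 and 4 follow a strategy of [11]: remove a pair, partially empty its neighbourhood, and close a quadratic inequality for an optimal constant. There it is carried out on the sphere and applied to sums of local operators. We derive the planar version from (2) alone and apply it to the nonlocal operator $K$. All operators act on states with a bounded number of particles, and $C$ denotes absolute constants whose value may change.

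*Step 1.* We begin with the upper bound in (8). An annihilator commutes with every $b_p$ and therefore maps zero modes to zero modes. Moving $c_m$ or $b_p$ to the right in (6) gives $c_m\mathcal C_k\subset\mathcal C_k$ and $b_p\mathcal C_k\subset\mathcal C_{k-1}$. Also $c_m^\dagger\mathcal C_k\subset\mathcal C_{k+1}$ and $b_p^\dagger\mathcal C_k\subset\mathcal C_{k+2}$. Hence $c_m$ changes $K$ by $0$ or $-1$, and $b_p$ changes it by $-1$ or $-2$.

Write $B\psi=(b_p\psi)_p$, so that $H=B^\dagger B$. Then $B=B_1+B_2$, where $B_i$ lowers $K$ by exactly $i$. Up to normalization, $B\psi$ is the coefficient of $z_1-z_2$ in $\psi$, and $p$ labels the oscillator of the pair coordinate $w$.

Let $\mathcal N_l$ count the remaining electrons with angular momentum $l$ relative to this pair. Then, as in [8],

$$[b_q,b_p^\dagger]=\Big(1+\sum_lt_l\,\mathcal N_l\Big)_{qp},\qquad t_l=(3l-1)\big(-\tfrac12\big)^l. \tag{11}$$

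Indeed, the one-body part of the commutator can be read off from three particles, where it is the sum of the two cyclic permutations. These rotate the Jacobi coordinates $(x,y)$ by $\theta=\pm2\pi/3$. Their diagonal element in the state $xy^l$ is $\cos^{l+1}\theta-l\sin^2\theta\cos^{l-1}\theta=t_l/2$. Consequently

$$H^2=H+T+F,\qquad T=B^\dagger\sum_lt_l\,\mathcal N_l\,B,\qquad F=\sum_pb_p^\dagger Hb_p=\sum_rF_r. \tag{12}$$

Here $F_r\ge0$ is the part of $F$ in which the two pairs have relative angular momentum $r$.

We shall average over magnetic translations $U_\eta$, writing $\overline X=\frac2\pi\int d^2\eta\,U_\eta XU_\eta^\dagger$. By completeness of coherent states, this replaces an $n$-body kernel by $2/n$ times its partial trace over the centre of mass. Also $\overline{b_0^\dagger Xb_0}=B^\dagger XB$ for translation-invariant $X$.

For a pair in the state $p=0$ and an electron in orbital $m$, the variable $l$ is binomial with parameters $m$ and $\frac23$. Averaging $|0\rangle\langle0|\otimes\sum_m\nu^mc_m^\dagger c_m$ therefore gives

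$$\frac2{3-\nu}\sum_l\Big(\frac{2\nu}{3-\nu}\Big)^l\mathcal N_l\le\frac1{1-\nu}$$

(compare Lemma 3.1 of [10]). With $\nu=\frac9{11}$ and $|t_l|\le\frac52(\frac34)^l$, we obtain

$$\sum_l\big(\tfrac34\big)^l\mathcal N_l\le6,\qquad\Big\|\sum_lt_l\,\mathcal N_l\Big\|\le15. \tag{13}$$

Now let $\psi\in\mathcal C_k$ and $x_j=\|B^j\psi\|^2$. The Cauchy–Schwarz inequality and (12), (13), applied to $B^j\psi$, give $x_{j+1}^2\le x_j(16x_{j+1}+x_{j+2})$. So the ratio $x_{j+1}/x_j$ drops by at most 16 per step. Since $x_{k+1}=0$, it follows that $\langle H\rangle\le16k$ on $\mathcal C_k$. For arbitrary $\psi$, therefore,

$$\|B_1\psi\|^2+\|B_2\psi\|^2=\sum_k\|B\Pi_k\psi\|^2\le16\langle\psi|K|\psi\rangle. \tag{14}$$

This proves $H\le32K$. It also shows that $E(M)\le E_1(M)\le16$.

*Step 2.* Next we show that the distant part of $F$ is not needed for a gap. There are exponentially decaying numbers $0\le f_r\le\frac78$ such that

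$$H+T+\sum_rf_rF_r\ge\tfrac1{200}H. \tag{15}$$

For a one-particle contraction $A$, let $\Gamma_A$ replace $c(f)$ by $c(A^\dagger f)$, and likewise $c^\dagger(f)$, in all normal-ordered products. This map is unital and completely positive [12], as one sees by dilating $A$ to an isometry. We choose

$$(Af)(z)=\kappa\,z\,f(\lambda z),\qquad\epsilon=1-\lambda^2,\qquad\kappa^2=e\,\epsilon\lambda^2.$$

It is a contraction, because the $Ae_m$ are orthogonal and $\|Ae_m\|^2=e\,\epsilon(m+1)(1-\epsilon)^{m+1}\le1$. Apply $\Gamma_A$ to $\frac45H+T+F\ge0$, which is (2), and average over translations.

Since $A\otimes A$ preserves the order of vanishing at $z_1=z_2$, it acts directly on pair amplitudes. For a pair, a pair with an electron, and two pairs, it scales all variables by $\lambda$ and then multiplies by $\kappa^2\lambda w^2$, $\kappa^3\lambda w^2z$ and $\kappa^4\lambda^2w_1^2w_2^2$, respectively. Let $Z$ be the centre of mass, $u=z-w$ and $v=w_1-w_2$. Then

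$$w^2z=Z^3-\tfrac13Zu^2+\tfrac2{27}u^3,\qquad w_1^2w_2^2=Z^4-\tfrac12Z^2v^2+\tfrac1{16}v^4,$$

with Gaussian weights $e^{-3|Z|^2-\frac23|u|^2}$ and $e^{-4|Z|^2-|v|^2}$.

Different powers of $Z$ are orthogonal under the trace. The remaining traces follow from $\sum_j\lambda^{2j}(j+1)_i=i!/\epsilon^{i+1}$, where $(j+1)_i=(j+1)\cdots(j+i)$. The averages of $\Gamma_A(H)$, $\Gamma_A(T)$ and $\Gamma_A(F)$ are thus

$$\frac{\kappa^4\lambda^2}{2\epsilon^3}H,\qquad\frac{4\kappa^6\lambda^2}{27\epsilon^4}\,B^\dagger\sum_lt_l'\,\mathcal N_l\,B,\qquad\frac{4\kappa^6\lambda^2}{27\epsilon^4}\sum_rf_rF_r,$$

where

$$t_l'=\lambda^{2l}\Big[t_l+\tfrac38\epsilon^2(l+1)_2\,t_{l+2}+\tfrac1{12}\epsilon^3(l+1)_3\,t_{l+3}\Big],$$

$$f_r=\frac{81e}{256}\lambda^{2r+4}\Big[1+\tfrac13\epsilon^2(r+1)_2+\tfrac1{24}\epsilon^4(r+1)_4\Big].$$

By the binomial series, the last bracket is at most $(1-\epsilon)^{-r-1}$, so $f_r\le81e/256<\frac78$. Further, $|t_l'-t_l|\le C\epsilon(\frac34)^l$. Using (13), we arrive at

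$$\Big(\frac{27}{10e\lambda^2}+C\epsilon\Big)H+T+\sum_rf_rF_r\ge0.$$

As $1-27/(10e)>1/200$, a small fixed $\epsilon$ gives (15).

*Step 3.* We now remove electrons around the origin. Let $\nu=e^{-\tau}$ with $0<\tau\le\frac18$, and set

$$G(X)=\sum_m\omega_m\big(c_m^\dagger Xc_m-\tfrac12\{c_m^\dagger c_m,X\}\big),\qquad\omega_m=-2\ln(1-\nu^{2m+2}).$$

The sum $\Omega=\sum_m\omega_m$ is finite, and the maps $e^{tG}$ are unital and positive. In a number-conserving normal-ordered product, $e^G$ multiplies each $c_m$ and $c_m^\dagger$ by $1-\nu^{2m+2}$. For $m+n=s$,

$$(1-\nu^{2m+2})(1-\nu^{2n+2})=(1-\nu^{s+2})^2-\nu^2(\nu^m-\nu^n)^2.$$

Accordingly, $b_p$ is replaced in $H$ by $\sigma_pb_p-h_p$, where $\sigma_p=(1-\nu^{p+3})^2$ and $h_p$ comes from the last term.

Put $d=m-n$. Then $(\nu^m-\nu^n)^2\le\nu^s\tau^2d^2e^{\tau|d|}$. We bound $\|h_p\|$ by the sum of the moduli of its coefficients and apply Cauchy–Schwarz with the weight $1+d^2/s$:

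$$\|h_p\|^2\le C\sqrt s\,\nu^{2s}\tau^4\;\mathbb E\Big[\Big(1+\frac{d^2}s\Big)\frac{d^6}s\,e^{2\tau|d|}\Big]\le C\tau^4s^{5/2}\nu^{2s}e^{4\tau^2s}.$$

In the expectation, $d$ is a sum of $s$ independent signs, and we used $\mathbb E\,e^{4\tau|d|}\le2e^{8\tau^2s}$. Since $1-\sigma_p\ge\nu^{s+2}$, this gives $\sum_p\|h_p\|^2/(1-\sigma_p)\le C\sqrt\tau$. The convexity inequality $(\sigma b-h)^\dagger(\sigma b-h)\le\sigma b^\dagger b+h^\dagger h/(1-\sigma)$ now yields

$$e^G(H)\le H-\sum_p\nu^{p+3}b_p^\dagger b_p+C\sqrt\tau.$$

Define the positive map $\mathcal R(X)=\overline{b_0^\dagger e^G(X)b_0}$. For two pairs in the states $0$ and $p$, the variable $r$ is binomial with parameters $p$ and $\frac12$. Therefore

$$\mathcal R(H)\le F-\sum_r\frac{\nu^3}{2-\nu}\Big(\frac\nu{2-\nu}\Big)^rF_r+C\sqrt\tau\,H.$$

The $f_r$ are at most $\frac78$ and decay exponentially. We can thus fix $\tau$ so small that every coefficient of $F_r$ in this sum is at least $f_r$, and $C\sqrt\tau\le\frac1{400}$. By (12) and (15),

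$$\mathcal R(H)\le H^2-\tfrac1{400}H. \tag{16}$$

*Step 4.* The same operation changes $K$ only a little. By Step 1, $[K,c_m]=-\sum_k\Pi_{k-1}c_m\Pi_k$ has norm at most one. Hence

$$G(K)=\sum_m\omega_m\,{\rm Re}\,\big(c_m^\dagger[K,c_m]\big)\ge-\Omega,$$

and integrating $e^{tG}$ over $0\le t\le1$ gives $e^G(K)\ge K-\Omega$. So $\mathcal R(K)\ge B^\dagger KB-\Omega H$. With $KB=BK-B-B_2$ and (14), we find

$$\langle\mathcal R(K)\rangle\ge{\rm Re}\,\langle H\psi|K\psi\rangle-(1+\Omega)\langle H\rangle-4\sqrt{\langle H\rangle\langle K\rangle}, \tag{17}$$

where $\langle X\rangle=\langle\psi|X|\psi\rangle$.

Let $\Lambda$ be the least number for which $X=\Lambda H-K\ge0$ on the states with at most $N$ electrons. It is finite by (2), because $K\le N$ and $K$ vanishes on zero modes. Choose vectors $\psi$ orthogonal to the zero modes with $\langle H\rangle=1$ and $\langle K\rangle\to\Lambda$. Their norms are bounded by (2). As $X$ is bounded and positive, $X\psi\to0$. Positivity of $\mathcal R$, together with (16) and (17), gives

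$$0\le\langle\mathcal R(X)\rangle\le{\rm Re}\,\langle H\psi|X\psi\rangle-\frac\Lambda{400}+1+\Omega+4\sqrt\Lambda.$$

The first term on the right tends to zero. Hence $\Lambda$ is bounded independently of $N$. This proves i), and we may take $g\le1$.

*Step 5.* We turn to the disk and show that its eigenvectors contain few interacting pairs. In this step all operators act on the range of $P$, and orbital indices do not exceed $Q$.

We first need the estimate

$$\|[Y,\tilde H]\|\le C\|Y\| \tag{18}$$

for any finite matrix $Y$ whose entries are linear combinations of annihilators. Consider the auxiliary model $H_0=\sum_\eta n_{\eta0}n_{\eta1}$, built from the occupation numbers of finitely many orthonormal modes. For it, (18) holds with $C=1$, because $[Y,H_0]=\frac12\big(Y-(-1)^{H_0}Y(-1)^{H_0}\big)$.

Now $H=\overline{b_0^\dagger b_0}$ with $b_0^\dagger=c_1^\dagger c_0^\dagger$. Write the $\eta$-integral as an integral, over the unit square, of sums over shifted square lattices. On such a lattice, the Gram matrix of the orbitals $U_\eta e_0,U_\eta e_1$ has Gaussian decay, so its norm is at most an absolute constant $L^2$. Let $S$ send the mode $(\eta,i)$ to $U_\eta e_i/L$, truncated to $m\le Q$. Then $S$ is a contraction, and each finite part of the lattice sum for $\tilde H$ equals $L^4\Gamma_{S^\dagger}(H_0)$. Moreover,

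$$[Y,\Gamma_{S^\dagger}(H_0)]=\Gamma_{S^\dagger}\big([\Gamma_S(Y),H_0]\big).$$

Unital completely positive maps do not increase matrix norms, so (18) follows.

Introduce the matrix $J_{pm}=[b_p,c_m^\dagger]=\sqrt2\sum_n\varphi^p_{mn}c_n$. The anticommutation rules give (compare Eq. (15) of [9])

$$[b_q,b_p^\dagger]=(JJ^\dagger)_{qp}-\rho_p\delta_{qp},\qquad[b_q,[b_r,b_p^\dagger]]=\sqrt2\sum_{m,n}\varphi^p_{mn}J_{qm}J_{rn}, \tag{19}$$

with $\rho_p=\sum_{m,n}(\varphi^p_{mn})^2\le1$. Without the cutoff, (11) and (13) show that $\|J\|^2\le17$. The bound persists on the disk, where $J$ is a restriction.

Set $W_p=\sum_{q,r}[b_q,[b_r,b_p^\dagger]]^\dagger b_qb_r$. Insert (19) and move $b_r$ to the left of $J_{qm}^\dagger$. Using $[c_m,\tilde H]=(J^\dagger B)_m$, one obtains

$$W_p=\big([J,\tilde H]J^\dagger B\big)_p-2\sum_{m,n,n',q}\varphi^p_{mn}(J^\dagger J)_{nn'}\varphi^q_{mn'}\,b_q.$$

The matrix $\varphi^p_{mn}$, with row index $p$, is a contraction. By (18), therefore, $\|W\xi\|\le C\|B\xi\|$ for every $\xi$.

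Let $\tilde H\psi=E\psi$ with $\|\psi\|=1$, and put $x_j=\|B^j\psi\|^2$. In $\langle B^j\psi|B^j\tilde H\psi\rangle$, commute $b_p^\dagger$ to the left. Third commutators vanish, so

$$Ex_j=x_{j+1}+j\,\langle B^j\psi|(JJ^\dagger-\rho)B^j\psi\rangle+\binom j2\langle WB^{j-2}\psi|B^{j-1}\psi\rangle.$$

Hence $x_{j+1}\le(E+j)x_j+Cj^2x_{j-1}$. By induction, there is an absolute constant $C_1$ with

$$x_i\le(E+C_1j)^i\qquad\text{for all }i\le j. \tag{20}$$

*Step 6.* We convert (20) into a bound on $K$ by an exponential weight, in the manner of Agmon. Let $\beta=\sqrt g/8$ and $\vartheta(n)=\min(1,e^{\beta(n-k)})$. Then

$$\vartheta(K)B=B\,\vartheta(K-1)-B_2\big[\vartheta(K-1)-\vartheta(K-2)\big],$$

and the bracket lies between $0$ and $\beta\,\vartheta(K-1)$. From (8) and (14), for every $\xi$,

$$\|\vartheta(K)B\xi\|^2\ge(\sqrt g-4\beta)^2\|\sqrt K\,\vartheta(K-1)\xi\|^2\ge\frac g6\|\sqrt K\,\vartheta(K)\xi\|^2.$$

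On $K<k/2$ we have $\vartheta^2\le e^{-\beta k}$. Thus the numbers $y_i=\|\vartheta(K)B^i\psi\|^2\le x_i$ obey

$$y_i\le\frac{12}{gk}\,y_{i+1}+e^{-\beta k}x_i.$$

For $k\ge48E/g$, choose $j=\lfloor gk/(48C_1)\rfloor$, so that $12(E+C_1j)/(gk)\le\frac12$. Iterating $j$ times and using (20) gives $y_0\le2^{-j}+2e^{-\beta k}$. This proves (10).

For the energy we also need to control the deletion of determinants. We claim that

$$\|BP\zeta\|\le\|B\zeta\|+5\|\zeta\|. \tag{21}$$

Let $\zeta_i$ be the part of $\zeta$ with exactly $i$ electrons outside the disk. Then $PB\zeta=BP\zeta+PB\zeta_1+PB\zeta_2$. Writing $\zeta_1=\sum_{m>Q}c_m^\dagger\xi_m$ with $\xi_m=P\xi_m$, we have $Pb_p\zeta_1=\sum_mJ_{pm}\xi_m$. Hence $\|PB\zeta_1\|\le\sqrt{17}\,\|\zeta_1\|$. On $\zeta_2$, the map $PB$ just takes the pair amplitude of the two outer electrons, so $\|PB\zeta_2\|\le\|\zeta_2\|$. This gives (21).

Now let $\psi$ be a lowest state at angular momentum $M$, and put $\zeta=1_{K>k}\psi$. Since $E(M)\le16$, (10) holds beyond an absolute threshold for $k$. Summing it and using $H\le32K$, we get $\|\zeta\|^2+\|B\zeta\|^2\le Ce^{-ak}$, after decreasing $a$. The vector $\psi'=P(\psi-\zeta)=\psi-P\zeta$ lies in $P\mathcal C_k$ and has the correct $N$ and $M$. Its norm is at least $1-\|\zeta\|$, and

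$$\langle\psi'|\tilde H-E(M)|\psi'\rangle=\langle P\zeta|\tilde H-E(M)|P\zeta\rangle\le\|BP\zeta\|^2\le Ce^{-ak}.$$

This proves (9) for large $k$. The finitely many remaining $k$ are covered by $E_k(M)\le16$ and a larger $C$.

*Step 7.* It remains to prove iii). By (5), each $b_p\chi_M$ is a zero mode. Thus $B^2\chi_M=0$ and $H\chi_M\in\mathcal C_2$. We show that $B^2PH\chi_M\ne0$.

The amplitude $B^2H\chi_M$ is obtained by applying $(\partial_1-\partial_3)(\partial_2-\partial_4)$ to $\mathcal A\Xi$ at $z_1=z_3=x$, $z_2=z_4=y$. A term of $\mathcal A\Xi$ survives only if its distinguished pair meets both $\{1,3\}$ and $\{2,4\}$. The surviving terms are equal by antisymmetry, so we may differentiate $\Xi$ itself. The part of $\Xi$ of lowest degree in $z_1,\dots,z_4$ is, up to sign,

$$w^\alpha(z_1-z_2)(z_3-w)^5(z_4-w)^5(z_3-z_4)^3\;\phi_0,\qquad\phi_0=\prod_{j\ge5}z_j^{11}\,\Delta^3(z_5,\dots,z_N).$$

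After differentiation, its leading term as $x\to y$ is $x^\alpha(x-y)^{12}\phi_0$ times a number. Up to a nonzero factor, this number is the coefficient of $st$ in

$$(1+s-t)(1-s+t)^3(1-3s-t)^5(1+s+3t)^5,$$

which is $-170$. Hence, for some $q+r=12+\alpha$, the vector $b_qb_rH\chi_M$ is a nonzero multiple of $\phi_0$.

The operator $b_qb_r$ involves orbitals up to $13+\alpha\le N+12$. For $N\ge8$ these lie within the disk, so $b_qb_r$ commutes with $P$. Also $P\phi_0=\phi_0$, because $\phi_0$ has degree $3N-4$ in each variable. Therefore $B^2\tilde H\chi_M\ne0$, and $\chi_M$ is not an eigenvector of $\tilde H$. The minimum of the energy on the span of $\chi_M$ and $\tilde H\chi_M\propto P\mathcal A\Xi$ is then strictly below Jain's value. This completes the proof.

The estimate (9) has real content because the trial spaces are small. In (7), each $m_i$ is at most $M$, and $S$ has total degree at most $3kN$. The usual bound on the number of partitions limits the dimension to $(M+1)^ke^{\pi\sqrt{2kN}}$, whereas the full sector grows exponentially with $N$. Suppose that some family of trial functions misses the exact energies by at least $\delta$. By (9), a single $k$ of order $\ln(1/\delta)$ does better for all $N$ and $M$. This includes the large-$M$ components, where the errors found in [3] were largest.

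Some limitations should be stated. We have not evaluated $g$, $a$ and $C$, and the values implicit in the proof are too poor for numerical use at small $k$. The gain in iii) is strict, but we do not claim that it is uniform in $N$. Finally, we restrict the number of excited composite fermions and not their total level index, so our spaces are larger than those normally used in [7].

In conclusion, the short-range interaction is equivalent, up to absolute constants, to the number of excited composite fermions. Jain's quasi-electron belongs to the first of a sequence of explicit trial spaces, and it is strictly improved in the second. The sequence reaches the exact quasi-electron energy exponentially fast, uniformly in the number of electrons and in the angular momentum.
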